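\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\title{The approximation threshold of interval constrained 3-coloring is $5/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well feasible instances of interval constrained 3-coloring can be approximated. A polynomial time algorithm satisfies $5/6$ of the intervals, and satisfying a $5/6+\eps$ fraction is NP-hard for every $\eps>0$. The threshold was previously known only to lie between $5/16$ and an unspecified constant below~$1$. We also show that the threshold for $k$ colors is $\Theta(1/\sqrt k)$.
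\end{abstract}

\section{Introduction}

An instance of interval constrained $k$-coloring consists of nodes $[n]=\{1,\dots,n\}$ and a set of intervals $(i,j]$, each with a \emph{requirement} $r(i,j)\in\Z_{\ge0}^k$. A coloring $\chi:[n]\to[k]$ \emph{satisfies} an interval if every color occurs in it exactly as often as required. The instance is \emph{feasible} if some coloring satisfies all intervals. The problem comes from hydrogen-deuterium exchange experiments, where the nodes are the residues of a protein, the intervals are measured fragments, and three colors stand for slow, medium and fast exchange.

Write $|v|$ for the sum of the entries of a vector $v$, and $e_1,e_2,\dots$ for the unit vectors. In terms of the prefix counts $Q_t=\sum_{i\le t}e_{\chi(i)}$, the interval $(i,j]$ is satisfied if and only if $Q_j-Q_i=r(i,j)$. The natural LP relaxation asks for vectors $P_t\in\mathbb R^k$ with
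\begin{equation}\label{lp}
0=P_0\le P_1\le\dots\le P_n,\qquad |P_t|=t,\qquad P_j-P_i=r(i,j)\ \text{ for all intervals.}
\end{equation}
We ask what fraction of the intervals of a feasible instance can be satisfied in polynomial time.

\subsection{Related Work}

For two colors, feasibility can be decided in polynomial time~\cite{SAC}. Althaus et al.~\cite{ACEKM} proved NP-hardness when $k$ is part of the input, and gave an LP rounding that meets all requirements within $\pm1$. For $k=3$ it satisfies $5/16$ of the intervals exactly (see also~\cite{BKS}). Byrka, Karrenbauer and Sanit\`a~\cite{BKS} showed that three colors already make the problem NP-hard. They further proved that, for some $\eps>0$, it is NP-hard to distinguish feasible instances from those in which at most a $1-\eps$ fraction of the intervals can be satisfied. To our knowledge, these were the best bounds for feasible instances. Without the promise of feasibility, Canzar et al.~\cite{CEER} obtained a ratio of roughly $\sqrt{\mathrm{OPT}}$, and APX-hardness for $k=2$.

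\subsection{Our contribution}

We close the gap for three colors. Theorem~\ref{alg} satisfies $5/6$ of the intervals whenever \eqref{lp} is solvable, and Theorem~\ref{three} replaces the constant $1-\eps$ of~\cite{BKS} by the optimal $5/6+\eps$. For $k$ colors, Theorem~\ref{alg} satisfies a $1/\sqrt k$ fraction, and Theorem~\ref{many} shows that exceeding $C/\sqrt k$ is NP-hard, for an absolute constant $C$. We do not determine the exact threshold for $k\ge4$. As in~\cite{BKS}, the hard instances are unweighted, repeat no interval, and have requirements that add up to the interval lengths.

The reduction for three colors gives each equation of an integer linear system to three players, each of whom is committed to the value of one variable. Two players can always agree, but all three can agree only if the equation holds. In our unsatisfiable systems this happens for at most about $3/4$ of the equations, which gives $\frac13+\frac23\cdot\frac34=\frac56$. The number $3/4$ is the limiting probability that two balanced digits add without a carry; see~\cite{DSS} for this and its relation to linearity testing.

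Several tools are borrowed. Rounding with random shifts is familiar from apportionment~\cite{CCSTV}. Our equations follow the pattern of H{\aa}stad's test~\cite{Has}, which was carried to the integers, with imperfect completeness, in~\cite{GR}. Lemma~\ref{sumset} is a variant of Kneser's theorem, proved with Kemperman's transform~\cite{Kem}. Section~\ref{sec:many} uses plurality decoding from direct product testing~\cite{DG,IKW} and tensors semidefinite certificates as in~\cite{FL}.

\section{Rounding}

\begin{theorem}\label{alg}
Fix $k\ge3$. If \eqref{lp} has a solution, then a coloring that satisfies at least a $1/\sqrt k$ fraction of the intervals can be found in polynomial time. For $k=3$, a fraction of at least $5/6$ can be achieved.
\end{theorem}

\begin{proof}
Choose $\theta_1,\dots,\theta_{k-1}$ independently and uniformly in $[0,1)$, and choose $\theta_k$ so that $|\theta|=0$. Round each entry of $P_t+\theta$ to the nearest integer, ties upwards, to get $R_t$. Put $d_t=|R_t|-t$. Then $R_t-R_{t-1}$ is the indicator vector of a set $S_t$ of $1+d_t-d_{t-1}$ colors. For each interval $(i,j]$ of the instance we have $R_j-R_i=r(i,j)$ and $d_i=d_j$.

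\paragraph{Any number of colors.} For consecutive zeros $t<t'$ of the sequence $d$, the vector $R_{t'}-R_t$ is non-negative and has sum $t'-t$. Color $(t,t']$ with these multiplicities, and color the remaining nodes arbitrarily. This satisfies every interval $(i,j]$ with $d_i=0$.

The integer $d_i$ is the sum of $k$ rounding errors in $(-\frac12,\frac12]$, of which the first $k-1$ are independent and uniform. Almost surely, it vanishes exactly when the sum of those $k-1$ errors lies in $(-\frac12,\frac12)$. The probability $\alpha_k$ of this event is the density at $0$ of a sum of $k$ independent uniform errors. That density is maximal at $0$ and has variance $k/12$. Any density bounded by $\alpha_k$ has variance at least $1/(12\alpha_k^2)$, so $\alpha_k\ge1/\sqrt k$. Also, $\alpha_3=3/4$.

\paragraph{Three colors.} Now $d_t\in\{-1,0,1\}$, and we also make use of the positions with $d_t\ne0$. Put $S_0=S_{n+1}=\{1,2,3\}$. If $d_t\neq0$, let $a,\dots,b$ be the maximal stretch around $t$ on which $d$ is constant. Define the \emph{available} colors at $t$ by
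\[
A_t=S_a\cup\dots\cup S_t\quad\text{if }d_t=1,\qquad
A_t=S_{t+1}\cup\dots\cup S_{b+1}\quad\text{if }d_t=-1.
\]
There are at least two of them, because $S_a$, respectively $S_{b+1}$, has at least two elements.

Choose a uniformly random ordered pair $(c^+,c^-)$ of distinct colors. If $d_t=1$, let $c_t=c^+$ when $c^+\in A_t$, and $c_t=\min S_a$ otherwise. If $d_t=-1$, let $c_t=c^-$ when $c^-\in A_t$, and $c_t=\min S_{b+1}$ otherwise. Put $R'_t=R_t-d_te_{c_t}$, with $R'_t=R_t$ if $d_t=0$. Then $|R'_t|=t$. We check that $R'_t\ge R'_{t-1}$ according to the pair $(d_{t-1},d_t)$.
\begin{itemize}
\item If $d_{t-1}\ge0\ge d_t$, then $R'_t\ge R_t\ge R_{t-1}\ge R'_{t-1}$.
\item For $(0,1)$ we have $c_t\in S_t$, and for $(-1,0)$ we have $c_{t-1}\in S_t$.
\item For $(1,1)$ we have $c_t=c_{t-1}$ or $c_t\in S_t$. For $(-1,-1)$ we have $c_{t-1}=c_t$ or $c_{t-1}\in S_t$.
\item For $(-1,1)$ we have $S_t=\{1,2,3\}$ and $c_{t-1}=c^-\ne c^+=c_t$.
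\end{itemize}
Thus the differences $R'_t-R'_{t-1}$ are unit vectors and define a coloring. It satisfies $(i,j]$ if $d_i=0$ or $c_i=c_j$. When $d_i=d_j\neq0$, the sets $A_i$ and $A_j$ intersect, so $c_i=c_j$ with probability at least $1/3$. Each interval is therefore satisfied with probability at least $\frac34+\frac14\cdot\frac13=\frac56$.

\smallskip
Finally, the vectors $R_t$ are constant on the open cells of an arrangement of $O(kn)$ hyperplanes in $[0,1]^{k-1}$. Trying all cells and all pairs $(c^+,c^-)$ makes both algorithms deterministic.
\end{proof}

\section{Gap hardness for three colors}

Both of our reductions go through the following intermediate problem.

\begin{definition}
A \emph{schedule} consists of an integer $B$, a set of \emph{states} $e$ carrying integers $b(e)\in[-B,B]$, and a family of \emph{tours}. A tour is a sequence of distinct states together with a proper subset of $[k]$, its \emph{frozen} colors. All states lie on the same number of tours, at least two. Each step $(e,e')$ of a tour has an \emph{allowance} $\Delta\in\Z^k_{\ge0}$ that vanishes on the frozen colors. The \emph{length} $|\Delta|+b(e')-b(e)$ of the step must be positive. A step is \emph{wide} if $\Delta$ equals $2B+1$ on all colors that are not frozen.

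A \emph{run} of a tour gives each of its states a vector $y(e)\in\Z^k$ such that $|y(e)|=b(e)$, the frozen entries do not depend on $e$, and $y(e')\ge y(e)-\Delta$ at every step.
\end{definition}

A \emph{strategy} chooses runs for some of the tours. A \emph{meeting} is a state together with two tours through it. It \emph{succeeds} if both tours have runs and these give the state the same vector. The \emph{value} of a schedule is the largest fraction of meetings that succeed under one strategy. The schedule is \emph{perfect} if a single map $y$ from the states to $\{-B,\dots,B\}^k$ restricts to a run on every tour. Such a map automatically respects all wide steps.

\begin{lemma}\label{gadget}
Given a schedule and an integer $M\ge1$, with all numbers in unary, one can construct a $k$-coloring instance in polynomial time with the following properties. It is feasible if the schedule is perfect. No coloring satisfies a fraction of the intervals greater than the value of the schedule plus $4/M$.
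\end{lemma}

\begin{proof}
Write down the tours one after another, each $M$ times in succession, and call the copies \emph{laps}. Join consecutive laps of a tour by a wide step. Join different tours by a step with allowance $2B+1$ on all colors. Place the resulting sequence of states at positions, called \emph{marks}, that start at $0$ and are spaced by the step lengths. Let $\nu(0)=-b(e)e_1$ for the first state $e$, and let $\nu$ increase by the allowance at each step. A mark $t$ of a state $e$ then has $|\nu(t)|=t-b(e)$.

For each meeting, take all $M^2$ pairs $t<t'$ of marks of its state, one from each of its two tours. Add the interval $(t,t']$ with requirement $\nu(t')-\nu(t)$. These intervals are distinct, and each requirement is non-negative with sum $t'-t$. Writing $Y_t=Q_t-\nu(t)$, the interval is satisfied if and only if $Y_t=Y_{t'}$.

If the schedule is perfect, the vectors $\nu(t)+y(e)$ are non-decreasing along the marks and have sum $t$. Color the nodes between consecutive marks according to their differences. Then $Y_t-y(e)$ is constant, so all intervals are satisfied.

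Now take any coloring. Call a lap \emph{clean} if none of its frozen colors is used between its first and last mark. On a clean lap, the vectors $Y_t$ form a run. Fix a meeting and a mark $t'$ of its state in one of its tours. Consider the laps of the other tour whose mark $t$ of this state has $Y_t=Y_{t'}$. The frozen entries of $Q_t$ agree at these marks, so all these laps are clean, except possibly the first and the last. Hence at most $4M$ of the $M^2$ intervals of the meeting are satisfied and have an end in a lap that is not clean.

Choose a random lap of each tour independently, and use it as a run if it is clean. The expected fraction of successful meetings is at least the satisfied fraction minus $4/M$.
\end{proof}

We also need a fact about difference sets. Call a subset of $\Z^R\times\Z$ a \emph{graph} if its projection to $\Z^R$ is injective. It is important that the constant $K$ below does not depend on $R$.

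\begin{lemma}\label{sumset}
Let $0<\eps\le1/10$ and $K=\lceil1/\eps\rceil!$, and let $N$ be large enough in terms of $\eps$ and $R$. Let $X,Y$ be subsets of the graph of a function $[N]^R\to\Z$ whose sizes add up to at least $(1+6\eps)N^R$. If $\Gamma=X-Y$ is a graph, then there is $c\in\Z^R$ with $(Kh,c\cdot h)\in\Gamma$ for all $h\in\{-1,0,1\}^R$.
\end{lemma}

\begin{proof}
Let $\mu$ denote cardinality divided by $N^R$. Put $q=\lceil1/\eps\rceil$, $\eta=\eps/(KR)$, $T=\lceil2/(\eps\eta^2)\rceil$ and $\Omega=[N+(T+1)q]^R$. For large $N$ we have $\mu(\Omega)\le1+\eps$. Since $X$ and $Y$ intersect, $0\in\Gamma$.

We modify the pair $(X,Y)$ while keeping $\Gamma$ fixed. We maintain that both sets are non-empty, that they project into $\Omega$, and that $X-Y\subseteq\Gamma$. This forces both to be graphs, and so to have measure at most $1+\eps$. Each modification will increase
\[
\Phi=\mu(X)+\mu(Y)+\eps\bigl(\mu(X)^2+\mu(Y)^2\bigr).
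\]
Thus $1+6\eps\le\Phi<3$ and $\mu(X)+\mu(Y)\ge1+3\eps$ throughout.

Let $Z$ be the smaller of the two sets and $Z'$ the other. Put $\delta(g)=\mu((Z+g)\setminus Z)$. Suppose that some $g=(je_a,z)$, with $j\in[q]$, $a\in[R]$ and $z\in\Z$, has $Z\cap(Z+g)\ne\emptyset$ and $\delta(g)>\eta$. Consider replacing $(Z,Z')$ by
\[
\bigl(Z\cap(Z+g),\ Z'\cup(Z'+g)\bigr)\qquad\text{or}\qquad\bigl(Z\cup(Z+g),\ Z'\cap(Z'+g)\bigr).
\]
Both choices preserve $X-Y\subseteq\Gamma$. The first consists of non-empty sets, so $\mu(Z'\cup(Z'+g))\le1+\eps<2\mu(Z')$. Hence the second consists of non-empty sets too. The average of their potentials is at least $\Phi+\eps\eta^2$, and we take the better choice. The process stops after fewer than $T$ modifications, so all sets considered do project into $\Omega$.

At the end, $\mu(Z)\ge2\eps$. For each $a$, the translates of the projection of $Z$ by $0,e_a,\dots,qe_a$ lie in $\Omega$ and cannot be disjoint. So some $g=(je_a,z)$ with $j\in[q]$ has $Z\cap(Z+g)\neq\emptyset$, and therefore $\delta(g)\le\eta$. Put $c_a=zK/j$ and $g_h=(Kh,c\cdot h)$. Since $\delta$ is even and subadditive, $\delta(g_h)\le KR\eta=\eps$.

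The projections of $X$ and $Y$ overlap in measure at least $2\eps$. Over a common point the two sets coincide, because $\Gamma$ is a graph containing $0$. So $\mu(X\cap Y)\ge2\eps$, and some point of $X\cap Y$ stays in $Z$ when $g_h$ is added. This gives $g_h\in\Gamma$ if $Z=X$, and $g_{-h}\in\Gamma$ if $Z=Y$. As $h$ was arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{three}
For every $\eps>0$, it is NP-hard to distinguish feasible instances of interval constrained 3-coloring from instances in which at most a $5/6+\eps$ fraction of the intervals can be satisfied.
\end{theorem}

\begin{proof}
We reduce from Label Cover. An instance is a bipartite graph with sides $V$ and $W$, in which all vertices of $W$ have the same degree, with a map $\pi:[R]\to[L]$ on each edge. An edge is satisfied if its map sends the label of its end in $V$ to the label of its end in $W$. For each $\delta>0$ there are $R,L$ for which it is NP-hard to distinguish satisfiable instances from those in which at most a $\delta$ fraction of the edges can be satisfied~\cite{ALMSS,Raz}.

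Let $\eps\le1/10$. By Lemma~\ref{gadget}, it suffices to build a schedule that is perfect in the first case and has value at most $5/6+3\eps$ in the second. Take $K$ from Lemma~\ref{sumset} and put
\[
d=\lceil2/\eps\rceil,\qquad T=\bigl((2K+1)/\eps\bigr)^2,\qquad\delta=\eps^2/(3T^2).
\]
This fixes $R$. Below, $s$ is uniform in $[N]^R$ and $x$ is a uniformly random function $[R]^d\to[N']$. Choose $N$ so large that Lemma~\ref{sumset} applies and that adding $Kh$, for any $h\in\{-1,0,1\}^R$, changes the law of $s$ by at most $\eps$ in total variation. Then choose $N'$ so large that adding any integer function bounded by $N$ changes the law of $x$ by at most $\eps$.

\paragraph{Equations.} A \emph{star} $u$ is an ordered $d$-tuple of edges at a common vertex of $W$, with repetitions allowed. Let $v_1,\dots,v_d\in V$ be their other ends and $\pi_1,\dots,\pi_d$ their maps. Put
\[
\Lambda_u=\{a\in[R]^d:\pi_1(a_1)=\dots=\pi_d(a_d)\}.
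\]
For $s\in\Z^R$, define $s^{(i)}:\Lambda_u\to\Z$ by $s^{(i)}(a)=s(a_i)$. We use integer variables $F_u(x)$ and $G_u(x)$ indexed by functions $\Lambda_u\to\Z$; an argument defined on $[R]^d$ is first restricted to $\Lambda_u$. For $v\in V$ we use variables $f_v(s)$ indexed by the $s\in\Z^R$ with $s(1)=0$. For general $s$, the expression $f_v(s)$ stands for $f_v(s-s(1)\one)+s(1)$. The equation $(u,i,x,s)$ is
\begin{equation}\label{eq}
F_u(x)+f_{v_i}(s)=G_u(x+s^{(i)}).
\end{equation}

\paragraph{Tours.} For every star $u$, every $i\in[d]$, all $x$ and $s$ in their ranges, and every $h\in\{\pm1\}^R$, create two \emph{twin} states. They represent the equations $(u,i,x,s)$ and $(u,i,x,s+Kh)$. A state $e$ representing $(u,i,x,s)$ has $b(e)=-s(1)$, and its intended vector is
\begin{equation}\label{intended}
y(e)=\bigl(F_u(x),\ -G_u(x+s^{(i)}),\ f_{v_i}(s-s(1)\one)\bigr).
\end{equation}
Thus $|y(e)|=b(e)$ is equation~\eqref{eq}. Let $B=2(N+N'+K)$.

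Each variable that occurs gets a tour through all states in which it occurs. The frozen color is $1$ for an $F$-variable, $2$ for a $G$-variable and $3$ for an $f$-variable. Twins share their $F$-variable, and we make them consecutive on its tour. The step between them has allowance $(0,K,K+Kh(1))$ and hence length $2K$. A run respects this step exactly when its second entry changes by at most $K$ in absolute value. All other steps are wide.

\paragraph{Satisfiable instances.} Take a satisfying labeling $(a_v)$. Set $f_v(s)=s(a_v)$ and $F_u(x)=G_u(x)=x(a_{v_1},\dots,a_{v_d})$. All equations hold, and the $G$-values of twins differ by $K$. So \eqref{intended} shows that the schedule is perfect.

\paragraph{Decoding a strategy.} Suppose that a strategy succeeds in more than a $5/6+3\eps$ fraction of the meetings. Call a state \emph{won} if all three of its meetings succeed. At any other state at most one succeeds, so more than a $3/4+4\eps$ fraction of the states are won. Call $(u,i)$ \emph{good} if at least a $3/4+3\eps$ fraction of its states are won. At least an $\eps$ fraction of the pairs $(u,i)$ are good.

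Read the value of each variable from the frozen entry of its run, as in \eqref{intended}. Variables without a run get the value $0$. The equation of a won state holds, and the $G$-values of two won twins differ by at most $K$. Let $D_u(g)$ be the value that $G_u(x+g)-G_u(x)$ takes with probability greater than $1/2$, if there is one. Define $D_v(g)$ in the same way from $f_v(s+g)-f_v(s)$.

For the next three properties, fix a good pair $(u,i)$ and let $v=v_i$. We drop the subscripts of $G_u$ and $f_v$, and the superscript $(i)$ inside $G$.

\begin{property}\label{p1}
There is $c\in\Z^R$ with $D_u(Kh^{(i)})=c\cdot h$ for all $h\in\{-1,0,1\}^R$.
\end{property}

\noindent Let $p(s)$ be the probability over $x$ that \eqref{eq} holds. By goodness and the choice of $N$, we have $\Ex\,p(s)\ge3/4+2\eps$. So $w(s)=2p(s)-1-\eps$ is at most $1$ and has mean at least $1/2+3\eps$. For $\theta\in[0,1]$, with $s$ ranging over $[N]^R$, let
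\[
X=\{(s,f(s)):w(s)>\theta\},\qquad Y=\{(s,f(s)):w(s)>1-\theta\}.
\]
By averaging, their sizes add up to at least $(1+6\eps)N^R$ for some $\theta$. If $(s,f(s))\in X$ and $(s',f(s'))\in Y$, then $p(s)+p(s')>3/2+\eps$. Hence $G(x+s)-G(x+s')=f(s)-f(s')$ with probability greater than $1/2+\eps$. Replacing $x+s'$ by $x$ costs at most $\eps$, so $f(s)-f(s')=D_u((s-s')^{(i)})$. Therefore $X-Y$ is a graph, and Lemma~\ref{sumset} gives the property.

\begin{property}\label{p2}
$D_v(Kh)=c\cdot h$ for all $h\in\{-1,0,1\}^R$. In particular, $c$ depends only on $v$, and $c\cdot\one=K$.
\end{property}

\noindent The equations for $(x,s)$ and $(x,s+Kh)$ both hold with probability at least $1/2+3\eps$. Subtract them and replace $x+s$ by $x$. It follows that the independent random variables $G(x+Kh)-G(x)$ and $f(s+Kh)-f(s)$ coincide with probability greater than $1/2$. Let them equal $c\cdot h$ with probabilities $\alpha$ and $\alpha'$, where $\alpha>1/2$. Then $\alpha\alpha'+(1-\alpha)(1-\alpha')>1/2$, which forces $\alpha'>1/2$. Finally, $D_v(K\one)=K$ by the definition of $f_v$.

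\begin{property}\label{p3}
The vector $c$ has at most $T$ non-zero entries.
\end{property}

\noindent Two random twins are both won with probability at least $1/2+6\eps$. So, for uniform $h\in\{\pm1\}^R$, the difference $G(x+Kh)-G(x)$ lies in $[-K,K]$ with probability at least $1/2+5\eps$. By Property~\ref{p1}, this probability is below $1/2$ for each fixed $h$ with $c\cdot h\notin[-K,K]$. Hence $c\cdot h\in[-K,K]$ with probability at least $\eps$. By Erd\H os's inequality~\cite{Erd}, a randomly signed sum of $z\geq1$ non-zero numbers takes any given value with probability at most $1/\sqrt z$. If $c$ has $z$ non-zero entries, we get $\eps\le(2K+1)/\sqrt z$, as required.

\paragraph{The labeling.} Write $c_v$ for the vector $c$. The number $Z$ of good indices of a random star has mean at least $\eps d\ge2$, so $\Ex[Z(Z-1)]\ge\eps^2d^2/2$. Hence there are $i\ne j$ such that $(u,i)$ and $(u,j)$ are both good for at least an $\eps^2/2$ fraction of the stars.

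Take such a star. For $l\in[L]$, let $h_l$ and $h'_l$ be the indicator vectors of $\pi_i^{-1}(l)$ and $\pi_j^{-1}(l)$. Then $(h_l)^{(i)}=(h'_l)^{(j)}$ on $\Lambda_u$, and Property~\ref{p1} gives $c_{v_i}\cdot h_l=c_{v_j}\cdot h'_l$. By Property~\ref{p2}, these numbers add up to $K\neq0$ over all $l$. So the supports of $c_{v_i}$ and $c_{v_j}$ contain labels with the same image.

Label each $v$ for which $c_v$ is defined by a random element of its support. Label each vertex of $W$ by choosing a random incident edge and projecting an independent sample of the label of its other end. Use arbitrary labels where this is undefined. By Property~\ref{p3}, the expected fraction of satisfied edges is at least $\eps^2/(2T^2)>\delta$. This completes the proof.
\end{proof}

The same bound holds for every $k>3$. Freeze the colors $4,\dots,k$ on all tours, with intended value $0$, and decode an $F$-variable as the sum of the frozen entries of its run. For large $k$ we can say much more.

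\section{Gap hardness for many colors}\label{sec:many}

We use two known results.
\begin{itemize}
\item \emph{Parallel repetition}~\cite{Rao,DS}. A two-prover game is a projection game if the two questions and the first prover's answer leave at most one accepted answer for the second prover. If such a game has value at most $1-\zeta$, then its $m$-fold repetition has value at most $(1-\zeta^2/16)^m$.
\item \emph{Hypercontractivity}~\cite{AG}. Fix a distribution on pairs whose support is a finite connected bipartite graph. There is $\kappa>0$ with the following property. If $(q,q')$ consists of any number of independent samples, and the events $q\in S$ and $q'\in S'$ have probabilities $\mu$ and $\mu'$, then both occur with probability at most $\mu^\kappa\sqrt{\mu\mu'}$.
\end{itemize}

\begin{theorem}\label{many}
There is a constant $C$ such that, for every fixed $k>C^2$, it is NP-hard to distinguish feasible instances of interval constrained $k$-coloring from instances in which at most a $C/\sqrt k$ fraction of the intervals can be satisfied.
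\end{theorem}

\begin{proof}
We encode about $k/3$ equations side by side, so that a successful meeting forces their defects to cancel. We then show that cancellation has probability $O(1/\sqrt k)$. All implied constants are absolute, and $k$ is large.

\paragraph{Equations.} Consider equations $z_1+z_2+z_3=b$ with $b\in\{0,1,3\}$, where the variables form three disjoint classes and $z_c$ belongs to class $c$. The \emph{defect} of an equation under an assignment is $z_1+z_2+z_3-b$. For some $\eps_0>0$, it is NP-hard to distinguish lists of such equations that have a $0/1$ solution from \emph{NO lists}, in which no $0/1$ assignment gives the same defect to more than a $1-\eps_0$ fraction of the equations.

Indeed, positive 1-in-3-SAT has a constant hardness gap with perfect completeness, by the PCP theorem~\cite{ALMSS} and Schaefer's gadgets~\cite{Sch}. For each clause $(x,y,z)$, write
\[
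x_1+y_2+z_3=1,\qquad o_1+o_2+o_3=0,\qquad \bar o_1+\bar o_2+\bar o_3=3.
\]
For each of its three variables, say $x$, also set the four sums
\[
x_1+o_2+\bar x_3,\qquad o_1+x_2+\bar x_3,\qquad x_1+\bar x_2+o_3,\qquad o_1+\bar x_2+x_3
\]
equal to $1$. Barred symbols are separate variables. A solution of the formula extends to a solution of the list. Conversely, suppose a $0/1$ assignment gives these $15$ equations a common defect. The second and third equations force it to be $0$. The three copies of each variable then agree, and the clause is satisfied.

\paragraph{The basic game.} Let $\zeta>0$ be a constant with $7\sqrt{73\zeta}<\eps_0$, and replace the list by $\lceil1/\zeta\rceil$ disjoint copies. A \emph{block} consists of three independent uniform choices: an ordered pair $\omega=(E^0,E^1)$ of equations with no common variable, a bit $\beta$, and one of seven \emph{modes}. The mode determines what Alice and Bob see of the equation $E=E^\beta$, where $*$ means nothing:
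\[
\begin{array}{c|ccccc}
\text{mode}&\text{open}&\text{both}&\mathrm A&\mathrm B&c\in\{1,2,3\}\\\hline
\text{Alice}&E&E&E&*&E\\
\text{Bob}&E&E&*&E&\text{the $c$-th variable of }E
\end{array}
\]
Let $g^0,g^1\in\Z^3$ be assignments to $E^0,E^1$. Call the pair \emph{steep} if $\|g^0-g^1\|_\infty\ge2$. Otherwise call it \emph{uneven} if the two defects differ, and \emph{proper} if they agree. Proper pairs exist for every $\omega$.

In the game $\mathcal G$, we draw a block conditioned on not being open. The first prover receives $\omega$ and names a proper pair. The second prover receives what Bob sees and must name the corresponding entries of $g^\beta$. This is a projection game.

\begin{claim}\label{base}
For a NO list, $\mathcal G$ has value at most $1-\zeta$.
\end{claim}

\noindent Otherwise, the second prover's answers on single variables form an integer assignment that is proper on $\omega$ with probability at least $1-72\zeta$. It is then proper on two independent equations with probability at least $1-\zeta'$, where $\zeta'=73\zeta$. So one defect has probability at least $1-\zeta'$. Let $X$ be the value of the $c$-th variable of a random equation, and let $a_c$ be the least integer with $\Pr[X\le a_c]\ge\sqrt{\zeta'}$. Then $\Pr[X<a_c]$ and $\Pr[X\ge a_c+2]$ are both at most $\sqrt{\zeta'}$. Subtract $a_c$ in class $c$ and truncate to $\{0,1\}$. All but a $7\sqrt{\zeta'}<\eps_0$ fraction of the equations now have the same defect, a contradiction.

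\paragraph{Tours.} Put $m=\lfloor(k-2)/3\rfloor$ and $\ell=\lceil\sqrt m\rceil$. A state consists of $m$ blocks, a \emph{switching time} $\tau_j\in[\ell]$ for each block $j$, and a \emph{time} $i\in\{0,\dots,\ell\}$. The \emph{current} equation of block $j$ is $E_j^{1-\beta_j}$ if its mode is B and $\tau_j\le i$, and is $E_j^{\beta_j}$ otherwise. Let $b(e)$ be the sum of the current right-hand sides, and let $B=3m$. The \emph{questions} $q$ and $q'$ of a state list what Alice and Bob see of the current equations. In a uniformly random state, the current bits are still uniform and independent of the pairs $\omega_j$ and the modes. The $\ell+1$ states that differ only in their time form a \emph{chain}. Alice's question is constant on a chain.

Give each block three colors, one for each class. At least two \emph{spare} colors remain. One of them belongs to Bob, and the others belong to Alice. Each question of either player gets a tour through all states with that question. It freezes the player's spare colors and the colors of the variables that the player sees. Alice's tours traverse each chain consecutively in order of time. The step into time $i$ has allowance $1$ on the colors of the blocks in mode B with $\tau_j=i$, allowance $2B+1$ on Bob's spare color, and allowance $0$ elsewhere. All other steps are wide.

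A $0/1$ solution, with zeros on the spare colors, makes the schedule perfect. By Lemma~\ref{gadget} with $M=k$, it remains to show that a NO list gives value $O(1/\sqrt m)$.

Fix a strategy. The \emph{answer} to a question consists of the frozen entries of its run, or of zeros if it has no run. Call a state \emph{won} if its only meeting succeeds. Let $\sigma(q)$ be the sum of Alice's answers on her spare colors and of the defects of the equations she sees. Define $\sigma'(q')$ likewise for Bob. Every current equation is seen by at least one player. So in a won state the answers agree on the common variables, and $|y(e)|=b(e)$ gives
\begin{equation}\label{sum}
\sigma(q)+\sigma'(q')=\text{the total defect of the equations seen by both players}.
\end{equation}

\paragraph{Plurality answers.} The \emph{context} of a state consists of all pairs $\omega_j$, the set of open blocks, and their bits. Let $J$ be the set of the other blocks. It has at least $m/2$ elements except with probability $e^{-\Omega(m)}$. Given the context, a \emph{pattern} $\lambda$ is an assignment to the open blocks. Let $S_\lambda$ and $S'_\lambda$ be the sets of questions of Alice and Bob whose answers show this pattern. Let $\mu_\lambda$ and $\mu'_\lambda$ be their conditional probabilities, so that $\sum_\lambda\sqrt{\mu_\lambda\mu'_\lambda}\le1$.

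The pairs $(q_j,q'_j)$ for $j\in J$ are independent. Up to renaming, they have one fixed distribution with connected support. Take its hypercontractivity constant $\kappa$, and call $\lambda$ \emph{heavy} if $\mu_\lambda\ge m^{-1/\kappa}$. There are at most $m^{1/\kappa}$ heavy patterns. Won states with any other pattern have total probability at most $1/m$.

For heavy $\lambda$ and $j\in J$, let $g_j^\beta$ be a most likely answer in block $j$, given $q\in S_\lambda$ and $q_j=E_j^\beta$; it is arbitrary if this event is empty. A question in $S_\lambda$ or $S'_\lambda$ has an \emph{error} in block $j$ if it shows an equation $E_j^\beta$ and its answer there is not $g_j^\beta$. Put $t=m^{1/3}$.

\begin{property}\label{few}
The probability that a question of a random state has a heavy pattern and more than $t$ errors is $e^{-\Omega(t)}$.
\end{property}

\noindent Let $\tilde q$ be an independent question for Alice in the same context. Fix a heavy $\lambda$. The event $\tilde q_j=E_j^\beta$ has probability $5/12$. Call it \emph{rare} if its probability given $\tilde q\in S_\lambda$ is below $1/4$. Suppose that $r$ blocks have a rare event, and choose one in each. Given $S_\lambda$, at most $r/3$ of them occur with probability at least $1/4$. Hoeffding's inequality now gives $\mu_\lambda/4\le e^{-r/72}$, so $r=O(\log m)\le t/2$.

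Say that two questions \emph{conflict} in a block if they show the same equation there and get different answers. A question with pattern $\lambda$ and more than $t$ errors has at least $t/2$ errors in blocks with no rare event. Given $\tilde q\in S_\lambda$, each of these is a conflict with $\tilde q$ with probability at least $1/8$. So with probability at least $\mu_\lambda/16$, the two questions have at least $t/32$ conflicts, none of them in an open block.

On the other hand, condition only on the pairs $\omega_j$ and the two questions, and not on the set of open blocks. This determines the conflicts. The blocks remain independent, and a block in which both questions show the same equation is open with probability at least $\frac{1/14}{1/2}=\frac17$. The probability in Property~\ref{few} is therefore at most $2\cdot16m^{1/\kappa}(6/7)^{t/32}$.

\medskip
Call a won state \emph{tame} if $J$ has at least $m/2$ elements, the pattern is heavy, and each question has at most $t$ errors. The other won states have probability $O(1/m)$. Let $\eta>0$ be a small constant, fixed in Case~3. We split the tame states according to the pairs $(g_j^0,g_j^1)$, $j\in J$, of their pattern.

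\paragraph{Case 1: at least $\eta m$ pairs are steep.} Fix the context and $\lambda$. Say that block $j$ \emph{drops} at time $i$ if it has mode B, $\tau_j=i$, and some entry of $g_j^{1-\beta_j}-g_j^{\beta_j}$ is at most $-2$. The steep blocks do so independently, each with probability at least $1/(12\ell)$. Except with probability $e^{-\Omega(\sqrt m)}$, more than $2t$ blocks drop at every time $i\in[\ell]$. By a union bound, this holds for all heavy patterns of this case at once.

Suppose such a chain had two tame states of this case, at times $i'<i$. They have the same pattern. Some block that drops at time $i$ is an error in neither of Bob's two questions. Since both states are won, an entry of Alice's run in that block decreases by at least $2$ between them. But the allowances for that color add up to $1$, a contradiction. So this case has probability at most $1/(\ell+1)+e^{-\Omega(\sqrt m)}$.

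\paragraph{Case 2: at least $\eta m$ pairs are uneven.} Fix the context and $\lambda$. There are $a\in[6]$ and a set $J'$ of $m'\ge\eta m/6$ blocks whose two defects differ by $\pm a$. Let $S\subseteq S_\lambda$ and $S'\subseteq S'_\lambda$ consist of the questions with at most $t$ errors. Remove from $S$ the questions that show $*$ in fewer than $m'/12$ blocks of $J'$. These have probability $e^{-\Omega(m)}$.

For $\xi\in[0,1]$ and $j\in J$, define a matrix $H_j$. Its rows are the pairs $(q_j,y)$ of a view of Alice and an assignment to it, and its columns are the pairs $(q'_j,y')$ for Bob. Only finitely many assignments are needed. The entry is $0$ if $y$ and $y'$ disagree on a common variable, and is $\Pr[q_j,q'_j]\,\varphi$ otherwise. Here $\varphi=\exp(-2\pi\mathrm i\xi\cdot\operatorname{defect}(y))$ if both players see the equation, and $\varphi=1$ if not.

Let $\mathbf u(q,y)=e^{-2\pi\mathrm i\xi\sigma(q)}$ if $q\in S$ and $y$ is its answer on $J$, and let $\mathbf u(q,y)=0$ otherwise. Define $\mathbf v$ likewise from $S'$ and $e^{2\pi\mathrm i\xi\sigma'(q')}$. The open blocks contribute a constant to \eqref{sum}. By Fourier inversion, the won states with $q\in S$ and $q'\in S'$ therefore have probability at most
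\begin{equation}\label{fourier}
\int_0^1\Bigl|\mathbf u^*\Bigl(\bigotimes_{j\in J}H_j\Bigr)\mathbf v\Bigr|\,d\xi .
\end{equation}
Put $\gamma=\min\{|e^{2\pi\mathrm ia\xi}-1|,\,1/t\}$. Call a Hermitian form \emph{local} if it has no entries between different views.

\begin{claim}\label{forms}
For each $j\in J$ there are local Hermitian forms $A_j,A'_j$ with $A_j(u)+A'_j(v)\ge2\operatorname{Re}u^*H_jv$ for all $u,v$. Each diagonal entry is the probability of its view times a factor. This factor is $1-\Omega(\gamma^2)$ at Alice's view $*$ if $j\in J'$, at most $1+O(\gamma)$ at errors, and $1$ elsewhere.
\end{claim}

\noindent Consider
\[
\Psi=\sum_{q_j,q'_j}\Pr[q_j,q'_j]\sum_z\Bigl|\sum_{y\text{ extends }z}u(q_j,y)-\varphi\sum_{y'\text{ extends }z}v(q'_j,y')\Bigr|^2,
\]
where $z$ ranges over the assignments to the common variables. Expanding gives $\Psi=A(u)+A'(v)-2\operatorname{Re}u^*H_jv$, with local forms whose factors all equal $1$. This settles $j\notin J'$.

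Let $j\in J'$. Write $u_*$ for the entry at $*$, and put $u_\beta=u(E^\beta,g^\beta)$ and $r_\beta=\sum_{y\ne g^\beta}u(E^\beta,y)$. Define $v_*,v_\beta,s_\beta$ likewise from $v$. Let $\varphi_\beta$ be the phase of $g^\beta$, so that $|\varphi_0-\varphi_1|\ge\gamma$. Put $\rho^2=\sum_\beta(|r_\beta|^2+|s_\beta|^2)$, and write $\approx$ for equality up to $O(\sqrt\Psi)$. The modes A, B and ``both'' give
\[
u_\beta+r_\beta\approx v_*,\qquad u_*\approx v_\beta+s_\beta,\qquad u_\beta\approx\varphi_\beta v_\beta .
\]
Hence $(\varphi_0-\varphi_1)u_*\approx w_0-w_1$, where $w_\beta=\varphi_\beta s_\beta-r_\beta$. Moreover, $u_*$ is within $O(\rho+\sqrt\Psi)$ of both $v_\beta$ and $\bar\varphi_\beta u_\beta$, so
\[
\bar u_*w_\beta=\varphi_\beta(\bar v_\beta s_\beta-\bar u_\beta r_\beta)+O(\rho^2+\Psi).
\]
Multiply the relation $(\varphi_0-\varphi_1)u_*\approx w_0-w_1$ by $\bar u_*$, rotate so that the left side is non-negative, and take real parts. We obtain
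\[
\gamma|u_*|^2\le Z+O\bigl(|u_*|\sqrt\Psi+\rho^2+\Psi\bigr).
\]
Here $Z$ is the real part of a linear combination of the terms $\bar u_\beta r_\beta$ and $\bar v_\beta s_\beta$. It is thus a sum of local forms with zero diagonal. Multiply by $\gamma\le1$ and bound $O(\gamma|u_*|\sqrt\Psi)$ by $\frac12\gamma^2|u_*|^2+O(\Psi)$. For an absolute constant $C_1$, this gives
\[
\Psi-\frac{\gamma^2}{2C_1}|u_*|^2+\frac{\gamma}{C_1}Z+\gamma\rho^2\ge0 .
\]
The added terms are local, and $\rho^2$ has diagonal entries only at errors. The claim follows.

\smallskip
By the claim, the matrices $\left(\begin{smallmatrix}A_j&H_j\\H_j^*&A'_j\end{smallmatrix}\right)$ are positive semidefinite. So is the matrix formed in the same way from $\bigotimes A_j$, $\bigotimes H_j$ and $\bigotimes A'_j$, since it is a principal submatrix of their tensor product. The square of the integrand in \eqref{fourier} is therefore at most $(\bigotimes A_j)(\mathbf u)\cdot(\bigotimes A'_j)(\mathbf v)$. The forms are local, and $\mathbf u,\mathbf v$ have at most one non-zero entry per question. So only diagonal entries contribute, and the product is at most
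\[
\mu_\lambda\mu'_\lambda\,\bigl(1-\Omega(\gamma^2)\bigr)^{m'/12}\bigl(1+O(\gamma)\bigr)^{2t}=O(\mu_\lambda\mu'_\lambda)\,e^{-\Omega(m\gamma^2)} .
\]
Now $\int_0^1e^{-\Omega(m\gamma^2)}d\xi\le O(1/\sqrt m)+e^{-\Omega(m/t^2)}$. Hence \eqref{fourier} is $O(\sqrt{\mu_\lambda\mu'_\lambda/m})$. Summing over the heavy patterns, this case has probability $O(1/\sqrt m)$.

\paragraph{Case 3: all but $2\eta m$ pairs are proper.} Let $p$ be the probability of this case. Two provers can play $\mathcal G$ on all blocks of $J$ in parallel, with the open blocks as shared randomness. The first prover knows the context. He picks a heavy pattern at random and names its pairs $(g_j^0,g_j^1)$, replacing those that are not proper by arbitrary proper pairs. The second prover knows $q'$ and gives Bob's answer.

Suppose the state is a tame state of this case and its pattern was picked. Then the provers win each block whose pair is proper and in which neither question has an error. In the modes $1,2,3$ this holds because Bob agrees with Alice. So they lose at most $2\eta m+2t\le3\eta m$ blocks. Claim~\ref{base}, parallel repetition and a union bound over the lost blocks give
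\[
p\,m^{-1/\kappa}\le\sum_{i\le3\eta m}\binom mi\,(1-\zeta^2/16)^{m/2-3\eta m}.
\]
If $\eta$ is small enough in terms of $\zeta$, then $p=e^{-\Omega(m)}$.

\medskip
The three cases cover all tame states. The value of the schedule is thus $O(1/\sqrt m)=O(1/\sqrt k)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} R.~Ahlswede, P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4, 1976.
\bibitem{ACEKM} E.~Althaus, S.~Canzar, K.~Elbassioni, A.~Karrenbauer, J.~Mestre. Approximation algorithms for the interval constrained coloring problem. \emph{Algorithmica} 61, 2011.
\bibitem{SAC} E.~Althaus, S.~Canzar, M.~Emmett, A.~Karrenbauer, A.~Marshall, A.~Meyer-B\"ase, H.~Zhang. Computing H/D-exchange speeds of single residues from data of peptic fragments. \emph{SAC}, 2008.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
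\bibitem{BKS} J.~Byrka, A.~Karrenbauer, L.~Sanit\`a. The interval constrained 3-coloring problem. \emph{Theoret. Comput. Sci.} 593, 2015. arXiv:0907.3563.
\bibitem{CEER} S.~Canzar, K.~Elbassioni, A.~Elmasry, R.~Raman. On the approximability of the maximum interval constrained coloring problem. \emph{Discrete Optim.} 27, 2018.
\bibitem{CCSTV} J.~Cembrano, J.~Correa, U.~Schmidt-Kraepelin, A.~Tsigonias-Dimitriadis, V.~Verdugo. New combinatorial insights for monotone apportionment. arXiv:2410.23869.
\bibitem{DSS} P.~Diaconis, X.~Shao, K.~Soundararajan. Carries, group theory, and additive combinatorics. \emph{Amer. Math. Monthly} 121, 2014.
\bibitem{DG} I.~Dinur, E.~Goldenberg. Locally testing direct products in the low error range. \emph{FOCS}, 2008.
\bibitem{DS} I.~Dinur, D.~Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.
\bibitem{Erd} P.~Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51, 1945.
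\bibitem{FL} U.~Feige, L.~Lov\'asz. Two-prover one-round proof systems: their power and their problems. \emph{STOC}, 1992.
\bibitem{GR} V.~Guruswami, P.~Raghavendra. Hardness of solving sparse overdetermined linear systems: a 3-query PCP over integers. \emph{ACM Trans. Comput. Theory} 1, 2009.
\bibitem{Has} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM} 48, 2001.
\bibitem{IKW} R.~Impagliazzo, V.~Kabanets, A.~Wigderson. New direct-product testers and 2-query PCPs. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{Kem} J.~H.~B.~Kemperman. On complexes in a semigroup. \emph{Indag. Math.} 18, 1956.
\bibitem{Rao} A.~Rao. Parallel repetition in projection games and a concentration bound. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{Sch} T.~Schaefer. The complexity of satisfiability problems. \emph{STOC}, 1978.
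\end{thebibliography}

\end{document}
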